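\documentclass[11pt]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amssymb,mathtools,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\T}{\mathcal{T}}

\title{Toggle-symmetry and the width of distributive lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the largest possible width of a distributive lattice with $N$ elements is $(\sqrt{2/\pi}+o(1))\,N/\sqrt{\log_2 N}$. Thus Boolean lattices are asymptotically the widest. This gives the sharp form of a theorem of Kahn and Saks, conjectured by Faigle and Sands, which says that the width is $o(N)$. We also show that nearly extremal lattices contain Boolean intervals of nearly the largest possible rank, and we extend the bound to unions of antichains. Our approach adapts the \emph{toggle perspective} from the study of down-degree expectations and homomesy.
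\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

Let $L$ be a finite distributive lattice. The \emph{width} of $L$, denoted $w(L)$, is the largest size of an antichain in $L$. By Sperner's theorem~\cite{sperner}, the Boolean lattice of rank $d$ has width $\binom{d}{\lfloor d/2\rfloor}$, which is a fraction of about $\sqrt{2/(\pi d)}$ of its size.

In a general lattice, even a modular one, all but two of the elements can form an antichain. Distributive lattices behave differently. Faigle and Sands~\cite{faiglesands} proved that $\#L\geq 3\,w(L)$, apart from a few small values of the width. They conjectured that $3$ can be replaced by any constant once the width is large enough. Kahn and Saks~\cite{kahnsaks} proved this in 1987, so $w(L)/\#L$ tends to zero as $\#L$ grows. Their theorem leaves the following question.

\begin{prob} \label{prob:main}
How wide can a distributive lattice with $N$ elements be? In particular, are the Boolean lattices asymptotically the widest?
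\end{prob}

Equivalently, how few sets can $w$ pairwise incomparable sets generate under unions and intersections? Widths are well understood for products of chains and for high powers of a fixed poset (see~\cite{engel}). But a general distributive lattice need not have a symmetric chain decomposition, and its largest antichain need not be a rank. To our knowledge, even the order of magnitude in Problem~\ref{prob:main} has not been determined before.

In this paper we give an asymptotic formula. We show (Theorem~\ref{thm:main}) that the largest width of a distributive lattice with $N$ elements is
\[ \sqrt{\frac{2}{\pi}}\cdot\frac{N}{\sqrt{\log_2 N}}\left(1+O\left(\frac{(\log\log N)^2}{\log N}\right)\right). \]
In particular the second question in Problem~\ref{prob:main} has a positive answer. A lattice whose width is asymptotic to this maximum must contain a Boolean interval of rank $(1-o(1))\log_2N$ (Theorem~\ref{thm:stability}). Erd\H{o}s's extension~\cite{erdos} of Sperner's theorem to unions of antichains also carries over asymptotically (Theorem~\ref{thm:families}). Along the way we prove that the rank of a uniformly random element has variance at least $\frac14\log_2N$, with equality only for Boolean lattices (Theorem~\ref{thm:variance}).

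The idea comes from a different subject. Write $L$ as the lattice of order ideals of a poset $P$. An element $p\in P$ can be toggled into exactly as many ideals as it can be toggled out of, so its signed toggleability statistic $\T_p$ has mean zero. Chan, Haddadan, Hopkins, and Moci~\cite{chhm} used this \emph{toggle-symmetry} to compute expected down-degrees. In Hopkins's development of the method~\cite{hopkins}, a single combination of the $\T_p$ serves as a certificate from which many global averages can be read off.

Our observation is that such a certificate also bounds antichains. We attach a monotone function to the antichain and estimate its correlation with the certificate in two ways. For the Boolean lattice, the certificate $-\sum_p\T_p$ works. For a general lattice, we build one by repeatedly cutting the lattice in two according to whether an ideal contains a given element. Uneven cuts seem to lose information, and they cannot be avoided. But toggle-symmetry shows that an uneven cut always has a large interval sitting between its two sides. This interval pushes the two sides further apart, by enough to make up for the loss.

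Several other ingredients are borrowed. We use the FKG inequality~\cite{fkg}, and we cut at the \emph{central elements} which Linial and Saks~\cite{linialsaks} found for the purpose of searching in posets. Correlating a monotone function with a martingale on a decision tree is the method of O'Donnell and Servedio~\cite{os} for functions on the cube. Our treatment of irregular cuts is an instance of the familiar entropy increment argument.

Section~\ref{sec:background} collects the tools we need. In Section~\ref{sec:cuts} we analyze a single cut, and in Section~\ref{sec:width} we assemble the cuts to bound the width.

\section{Background} \label{sec:background}

\subsection{Distributive lattices and central elements}

Throughout, $P$ is a finite poset and $L=J(P)$ is its lattice of order ideals. By Birkhoff's theorem this covers all finite distributive lattices. We set
\[ N\coloneqq\#L, \qquad n\coloneqq\log_2N. \]
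Asymptotic statements refer to $N\to\infty$, and constants implied by $O(\cdot)$ are absolute. For nonempty $X\subseteq L$ we write $\E(X;f)$ for the average of $f$ over $X$. We use $h(q)\coloneqq -q\log_2q-(1-q)\log_2(1-q)$ and $x_+\coloneqq\max(x,0)$.

An interval $[I_0,I_1]$ of $L$ is isomorphic to $J(I_1\setminus I_0)$. If we take an interval and prescribe that certain elements of $P$ belong or do not belong to the ideal, we get either an interval or the empty set. An antichain of $P$ with $k$ elements gives a Boolean interval of rank $k$, so that $k\leq n$.

We rely on two theorems. The first is a special case of the FKG inequality.

\begin{thm}[Fortuin--Kasteleyn--Ginibre~\cite{fkg}] \label{thm:fkg}
If $F$ and $G$ are order filters of a finite distributive lattice $X$, then $\#(F\cap G)\cdot\#X\geq\#F\cdot\#G$.
\end{thm}

\begin{thm}[Linial--Saks~\cite{linialsaks}] \label{thm:central}
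Every nonempty finite poset has an element for which the fraction of order ideals containing it lies between $\delta$ and $1-\delta$, where $\delta=(3-\log_25)/4>0.169$.
\end{thm}

Such an element is called \emph{central}.

\subsection{Toggle-symmetry and step functions}

Following~\cite[\S3.1]{hopkins}, for $p\in P$ and $I\in L$ we set $\T_p(I)\coloneqq1$ if $p$ is minimal in $P\setminus I$, $\T_p(I)\coloneqq-1$ if $p$ is maximal in $I$, and $\T_p(I)\coloneqq0$ otherwise. The toggle $I\mapsto I\cup\{p\}$ is a bijection from the ideals with $\T_p=1$ to those with $\T_p=-1$. It restricts to a bijection inside any interval $[I_0,I_1]$ with $p\in I_1\setminus I_0$. This is the form of toggle-symmetry that we use.

\begin{definition}
A \emph{step function} is a weakly order-preserving map $g\colon L\to\{0,\frac12,1\}$ for which $\A\coloneqq g^{-1}(\frac12)$ is a nonempty antichain.
\end{definition}

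Every nonempty antichain $\A$ arises this way: let $g$ be $1$ on the ideals which strictly contain a member of $\A$, $\frac12$ on $\A$, and $0$ elsewhere. Given a step function and a nonempty $X\subseteq L$, we write
\[ a(X)\coloneqq\frac{\#(\A\cap X)}{\#X},\qquad u(X)\coloneqq\frac{\#(g^{-1}(1)\cap X)}{\#X},\qquad m(X)\coloneqq\E(X;g). \]
Thus $m(X)=u(X)+\frac12a(X)$. We abbreviate $a\coloneqq a(L)$ and $m\coloneqq m(L)$.

\begin{example} \label{ex:boolean}
Let $S\coloneqq-\sum_p\T_p$. Pairing ideals by toggles gives
\[ N\cdot\E(L;gS)=\sum_{I\lessdot I'}\bigl(g(I')-g(I)\bigr). \]
Every term is nonnegative, and every edge of the Hasse diagram which meets $\A$ contributes $\frac12$. If $L$ is Boolean then $S(I)=2\,\#I-n$, and we get
\[ \tfrac12\,an\leq\E(L;gS)\leq\E(L;S_+)\sim\sqrt{n/(2\pi)}. \]
This is the well-known argument which derives Sperner's bound from the total influence of the majority function. The same $S$ does not suffice in general. On a long stack of Boolean lattices of rank $k$ it gives a bound of order $1/\sqrt{k}$, however large $N$ is.
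\end{example}

\subsection{A martingale estimate}

Let $\varphi$ and $\Phi$ be the standard normal density and distribution function, and set $\gamma\coloneqq\varphi\circ\Phi^{-1}$. Then $\gamma(s)=\gamma(1-s)\leq1/\sqrt{2\pi}$. The next lemma replaces the last step in Example~\ref{ex:boolean}. Its proof is a one-sided version of Lindeberg's replacement argument.

\begin{lemma} \label{lem:martingale}
Let $0=S_0,S_1,\ldots,S_M$ be a martingale, with $M\geq1$. Suppose that, conditionally on the past, each increment takes values in a real interval of length $2$. Then for every random variable $0\leq g\leq1$ with mean $m\in(0,1)$,
\[ \E[gS_M]\leq\sqrt{M+\ln M+3}\;\gamma(m). \]
\end{lemma}
\begin{proof}
Let $Z$ be standard normal, let $\varphi_v$ be the density of $\sqrt vZ$, and put $f(x,v)\coloneqq\E(x+\sqrt vZ)_+$. Then $\partial_x^2f=\varphi_v(x)$ and $\partial_vf=\frac12\varphi_v(x)$. Let $\xi$ have mean zero and take values in an interval of length $2$. We claim that for $v>1$,
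\begin{equation} \label{eq:onestep}
\E f(x+\xi,v)\leq f\Bigl(x,\frac{v^2}{v-1}\Bigr).
\end{equation}
By continuity we may assume that $\lambda\coloneqq-x/v$ is nonzero. Integrating the inequality $\varphi_v(x+y)\leq\varphi_v(x)e^{\lambda y}$ twice gives
\[ f(x+y,v)\leq f(x,v)+y\,\partial_xf(x,v)+\varphi_v(x)\,\frac{e^{\lambda y}-1-\lambda y}{\lambda^2}. \]
Hoeffding's lemma~\cite{hoeffding} says that $\E e^{\lambda\xi}\leq e^{\lambda^2/2}$. Hence
\[ \E f(x+\xi,v)\leq f(x,v)+\frac12\int_0^1\varphi_v(x)e^{\lambda^2s/2}\,ds. \]
On the other hand, with $v(s)\coloneqq v^2/(v-s)$ we have
\[ \frac{d}{ds}f(x,v(s))=\frac12\Bigl(\frac{v(s)}{v}\Bigr)^{3/2}\varphi_v(x)e^{\lambda^2s/2}\geq\frac12\varphi_v(x)e^{\lambda^2s/2}. \]
Integrating over $0\leq s\leq1$ proves~\eqref{eq:onestep}.

Now set $v_0\coloneqq2$ and $v_{j+1}\coloneqq v_j^2/(v_j-1)=v_j+1+1/(v_j-1)$. Then $v_j\geq j+2$, and so $v_M\leq M+\ln M+3$. Applying~\eqref{eq:onestep} to the increments from last to first gives, for all real $t$,
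\[ \E(S_M-t)_+\leq\E f(S_M-t,v_0)\leq f(-t,v_M). \]
Choose $z$ with $1-\Phi(z)=m$, and take $t=z\sqrt{v_M}$. Then $f(-t,v_M)=\sqrt{v_M}\,\varphi(z)-tm$. Therefore $\E[gS_M]\leq\E(S_M-t)_++tm\leq\sqrt{v_M}\,\gamma(m)$.
\end{proof}

\section{Cutting an interval} \label{sec:cuts}

In this section we measure how much a step function must increase across a cut.

\subsection{Separation}

We begin with a routine consequence of the FKG inequality.

\begin{lemma} \label{lem:separation}
Let $X$ be an interval and let $G$ be an order filter of $X$ with $\varnothing\neq G\neq X$. Then every step function satisfies $u(G)\geq u(X\setminus G)+a(X\setminus G)$.
\end{lemma}
\begin{proof}
Let $F$ be the order filter of $X$ generated by $\{I\in X\setminus G\colon g(I)>0\}$. By Theorem~\ref{thm:fkg}, the density of $F$ in $G$ is at least its density in $X\setminus G$. The latter is at least $u(X\setminus G)+a(X\setminus G)$. Each member of $F\cap G$ strictly contains an ideal on which $g>0$. Since $\A$ is an antichain, $g=1$ on $F\cap G$.
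\end{proof}

For an interval $X=[I_0,I_1]$ and $p\in I_1\setminus I_0$, the \emph{cut at $p$} is the partition of $X$ into the two intervals
\[ X^-\coloneqq\{I\in X\colon p\notin I\},\qquad X^+\coloneqq\{I\in X\colon p\in I\}. \]
Lemma~\ref{lem:separation} gives $m(X^+)-m(X^-)\geq\frac12(a(X^+)+a(X^-))$. We gain a further term by passing through an intermediate interval.

\begin{lemma} \label{lem:twostep}
Let $K$ be an ideal with $I_0\subseteq K\subseteq I_0\cup\{s\colon s<p\}$, and set $Y\coloneqq\{I\in X^-\colon K\subseteq I\}$. Then every step function satisfies
\[ m(X^+)-m(X^-)\geq\frac{a(X^+)+a(X^-)}{2}+\Bigl(1-\frac{\#Y}{\#X^-}\Bigr)a(Y). \]
\end{lemma}
\begin{proof}
Note that $K\in Y$, and put $\beta\coloneqq\#Y/\#X^-$. The set $X^+$ is an order filter of the interval $[K,I_1]$, with complement $Y$. So Lemma~\ref{lem:separation} gives $u(X^+)\geq u(Y)+a(Y)$.

Next, $Y$ is an order filter of $X^-$. If $Y\neq X^-$, the same lemma bounds the value of $u+a$ on $X^-\setminus Y$ by $u(Y)$. So in all cases $u(X^-)+a(X^-)\leq u(Y)+\beta\,a(Y)$. Subtracting, we get $u(X^+)-u(X^-)-a(X^-)\geq(1-\beta)a(Y)$, which is the claim.
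\end{proof}

\subsection{Uneven cuts and toggle-symmetry}

For each interval $X=[I_0,I_1]$ with $\#X\geq2$, fix a central element $p_X$ of the poset $I_1\setminus I_0$. From now on $X^\pm$ refers to the cut at $p_X$. Let $X'$ be the smaller of the two sides and $X''$ the larger, with $X'=X^+$ in case of a tie. We set
\[ q\coloneqq\frac{\#X^+}{\#X},\qquad r\coloneqq\frac{\#X'}{\#X''},\qquad c(X)\coloneqq1-\E(X;|\T_{p_X}|). \]
Thus $\frac{169}{831}\leq r\leq1$, and $c(X)$ is the fraction of ideals in $X$ at which $p_X$ cannot be toggled. Define $\xi_X\colon L\to\mathbb{R}$ to be $2(1-q)$ on $X^+$, $-2q$ on $X^-$, and $0$ outside $X$. Then
\begin{equation} \label{eq:xi}
\E(X;\xi_X)=0,\qquad \E(X;g\,\xi_X)=2q(1-q)\bigl(m(X^+)-m(X^-)\bigr).
\end{equation}
If $c(X)=0$, then $\xi_X=-\T_{p_X}$ on $X$. Our certificates will be sums of the $\xi_X$.

The next proposition is the key step: toggle-symmetry provides an intermediate interval which is large, and whose contribution grows as the cut gets less even.

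\begin{prop} \label{prop:cut}
For each interval $X$ with $\#X\geq2$ there is an interval $Y\subseteq X''$ with the following properties, where $\beta\coloneqq\#Y/\#X''$:
\begin{enumerate}
\item $\#Y\geq\#X/24$;
\item $1-\beta\geq1-r$ and $1-\beta\geq c(X)/2$;
\item $X''\setminus Y$ is a disjoint union of at most $n$ intervals;
\item every step function satisfies
\[ m(X^+)-m(X^-)\geq\tfrac12\bigl(a(X')+a(X'')\bigr)+(1-\beta)\,a(Y). \]
\end{enumerate}
\end{prop}
\begin{proof}
Replacing $L$ by its dual and $g$ by $1-g$ interchanges the two sides of the cut and preserves all four statements. So we may assume $X'=X^+$.

Write $p=p_X$. List the elements below $p$ which are not in $I_0$ as $s_1,\ldots,s_k$, in the order of a linear extension. Put
\[ Y_j\coloneqq\{I\in X^-\colon s_1,\ldots,s_j\in I\},\qquad 0\leq j\leq k. \]
We can toggle $s_j$ into every member of $Y_{j-1}\setminus Y_j$, and the result lies in $Y_j$. Hence $\#Y_{j-1}\leq2\,\#Y_j$. Moreover, $Y_k$ is the set of ideals in $X$ with $\T_p=1$. By toggle-symmetry,
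\[ \#Y_k=\tfrac12(1-c(X))\,\#X\leq\#X^+. \]

Let $j$ be the largest index with $\#Y_j\geq\#X^+/4$. It exists because $Y_0=X^-$. Take $Y\coloneqq Y_j$. Then (1) holds because $\#X^+\geq\#X/6$. If $j=k$, the last display gives $\beta\leq r$ and $\beta\leq1-c(X)$. If $j<k$, then $\#Y\leq2\,\#Y_{j+1}<\#X^+/2$, so $\beta\leq r/2\leq1/2$. In both cases (2) follows.

Property (4) is Lemma~\ref{lem:twostep} with $K=I_0\cup\{s_1,\ldots,s_j\}$. For (3), list the maximal elements of $K$; there are at most $n$ of them. Sort the members of $X^-\setminus Y$ according to the first element of this list that they omit. Each nonempty class is an interval.
\end{proof}

Fix such a $Y$ for each $X$. The extra term in (4) helps only if the antichain has its fair share of $Y$, which motivates the following definition.

\begin{definition}
Given a step function, an interval $X$ with $\#X\geq2$ is \emph{regular} if $a(X')\geq0.99\,a(X)$ and $a(Y)\geq0.99\,a(X)$. Otherwise it is \emph{irregular}.
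\end{definition}

In Example~\ref{ex:boolean}, each coordinate of the Boolean lattice contributes $a/2$ to the lower bound. A regular cut does at least as well, however uneven it is.

\begin{lemma} \label{lem:regular}
If $X$ is regular, then $\E(X;g\,\xi_X)\geq\frac12a(X)\bigl(1+c(X)/800\bigr)$.
\end{lemma}
\begin{proof}
From $(1+r)a(X)=r\,a(X')+a(X'')$ we get
\[ \tfrac12\bigl(a(X')+a(X'')\bigr)=a(X)+\tfrac12(1-r)\bigl(a(X')-a(X)\bigr). \]
So regularity and Proposition~\ref{prop:cut} give
\begin{align*}
m(X^+)-m(X^-)&\geq a(X)\bigl(1-0.005(1-r)+0.99(1-\beta)\bigr)\\
&\geq a(X)\bigl(1+0.98(1-r)+c(X)/400\bigr).
\end{align*}
Now $4q(1-q)=4r/(1+r)^2\geq\frac12$. Also
\[ 4r\bigl(1+0.98(1-r)\bigr)-(1+r)^2=(1-r)(4.92\,r-1)\geq0, \]
because $4.92\cdot169>831$. The lemma follows from~\eqref{eq:xi}.
\end{proof}

\subsection{The variance of the rank}

As a first application, we obtain an exact extremal property of Boolean lattices.

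\begin{thm} \label{thm:variance}
For $I\in J(P)$ uniformly random, $\operatorname{Var}(\#I)\geq\frac14\log_2\#J(P)$. Equality holds if and only if $P$ is an antichain.
\end{thm}
\begin{proof}
We use induction on $N$, the case $N=1$ being trivial. Take $X=L$ and let $\Delta\coloneqq\E(X^+;\#I)-\E(X^-;\#I)$. The step functions of the ranks of $L$ add up to $\#I+\frac12$, and their antichains partition $L$. Summing Proposition~\ref{prop:cut}(4) over them gives $\Delta\geq2-r\geq1$. Since $4r(2-r)-(1+r)^2=(1-r)(5r-1)\geq0$, we have $q(1-q)\Delta^2\geq\frac14$. By induction and the law of total variance,
\[ \operatorname{Var}(\#I)\geq\frac{n-h(q)}{4}+q(1-q)\Delta^2\geq\frac n4. \]

Antichains clearly give equality. Conversely, equality forces $q=\frac12$, $\Delta=1$, and equality for $X^-$. Sum Lemma~\ref{lem:twostep} over the ranks, with $K=\{s\colon s<p_X\}$. As $\Delta=1$, every member of $X^-$ contains $K$, so $p_X$ is minimal in $P$. Since $q=\frac12$, toggling $p_X$ is a bijection from $X^-$ to $X^+$, so $p_X$ is also maximal. Hence $X^-=J(P\setminus\{p_X\})$, and $P$ is an antichain by induction.
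\end{proof}

\section{Width} \label{sec:width}

In this section we cut $L$ repeatedly and add up the resulting statistics $\xi_X$.

\subsection{A bound for lattices of every size}

We first get the right order of magnitude. The intermediate intervals are not needed for this.

\begin{prop} \label{prop:explicit}
If $N\geq2$, then $w(L)\leq1.6\,N/\sqrt{n}$.
\end{prop}
\begin{proof}
Form the binary tree with root $L$ in which each node $X$ with $\#X\geq2$ has children $X^-$ and $X^+$. Let $S$ be the sum of $\xi_X$ over the non-leaf nodes.

Follow the path from the root to a leaf $\{I\}$. The sizes of the nodes shrink by factors $\rho_1,\rho_2,\ldots\in[\frac16,1]$, and $\sum_i\log_2(1/\rho_i)=n$. Averaging over $I$ gives $\sum_X\frac{\#X}{N}h(q)=n$, where $q$ depends on $X$. The $\xi_X$ are pairwise orthogonal. So the standard inequality $4q(1-q)\leq h(q)$ gives $\E(L;S^2)\leq n$. For any step function we therefore have
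\[ \E(L;gS)=\E\bigl(L;(g-\tfrac12)S\bigr)\leq\tfrac12\sqrt n. \]

On the other hand, \eqref{eq:xi} and Lemma~\ref{lem:separation} give
\[ \#X\cdot\E(X;g\,\xi_X)\geq(1-q)\,\#(\A\cap X^+)+q\,\#(\A\cap X^-). \]
When we sum over $X$, each $I\in\A$ contributes $\sum_i(1-\rho_i)$ to the right side. By convexity, $\log_2(1/\rho)\leq3.2(1-\rho)$ on $[\frac16,1]$. Hence $\E(L;gS)\geq an/3.2$, and $a\leq1.6/\sqrt n$.
\end{proof}

\subsection{The sharp bound} \label{sec:sharp}

Fix a step function with $a\geq n^{-3/2}$. We build a tree of intervals with root $L$, which now depends on $\A$:
\begin{itemize}
\item a regular node $X$ has children $X^-$ and $X^+$;
\item an irregular node $X$ has children $X'$, $Y$, and the at most $n$ intervals from Proposition~\ref{prop:cut}(3);
\item the leaves are the singletons.
\end{itemize}
For $I\in L$, let $R(I)$ and $B(I)$ be the numbers of regular and irregular nodes containing $I$. Write $\nu(X)\coloneqq\#(\A\cap X)/\#\A$.

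\begin{lemma} \label{lem:depth}
We have $\E(\A;(n-R)_+)=O(\log^2n)$.
\end{lemma}
\begin{proof}
First we show that irregular nodes are rare. For a non-leaf node $X$ with $\nu(X)>0$, consider the two probability distributions $\nu(Z)/\nu(X)$ and $\#Z/\#X$ on its children $Z$. Their relative entropy is
\[ D(X)\coloneqq\sum_Z\frac{\nu(Z)}{\nu(X)}\ln\frac{a(Z)}{a(X)}\geq0. \]
Along the path from the root to a leaf $\{I\}$ with $I\in\A$, the logarithms telescope to $\ln(1/a)$. Hence $\sum_X\nu(X)D(X)=\ln(1/a)$.

If $X$ is irregular, then some child $Z\in\{X',Y\}$ has $\#Z/\#X\geq\frac1{24}$ and $a(Z)<0.99\,a(X)$. So the two distributions have total variation distance at least $1/2400$. By Pinsker's inequality (see~\cite{coverthomas}), $D(X)\geq2/2400^2$. It follows that
\[ \E(\A;B)=\sum_{X\text{ irregular}}\nu(X)=O(\log n). \]

Now put $\ell\coloneqq R+B\log_2(n+2)$. A walk from the root which always moves to a uniformly random child ends at $\{I\}$ with probability at least $2^{-\ell(I)}$. Thus $\sum_I2^{-\ell(I)}\leq1$, and so $\E(\A;2^{(n-\ell)_+})\leq1+1/a$. By Jensen's inequality, $\E(\A;(n-\ell)_+)=O(\log n)$. Finally, $(n-R)_+\leq(n-\ell)_++B\log_2(n+2)$.
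\end{proof}

Say that a regular node has \emph{generation} $k$ if exactly $k-1$ of its proper ancestors are regular. Let $M\coloneqq\lceil n\rceil$, and let $\C$ be the set of regular nodes of generation at most $M$. By Lemma~\ref{lem:depth},
\begin{equation} \label{eq:many}
\sum_{X\in\C}\nu(X)=\E(\A;\min(R,M))\geq n-O(\log^2n).
\end{equation}
Our certificate is $\sum_{X\in\C}\xi_X$.

\begin{lemma} \label{lem:certificate}
We have
\[ \frac a2\sum_{X\in\C}\nu(X)\Bigl(1+\frac{c(X)}{800}\Bigr)\leq\sqrt{M+\ln M+3}\;\gamma(m). \]
\end{lemma}
\begin{proof}
Let $S_k$ be the sum of $\xi_X$ over the regular nodes of generation at most $k$. Let $\Pi_k$ be the partition of $L$ whose blocks are the regular nodes of generation $k+1$, together with singletons for the remaining ideals. Then $\Pi_k$ refines $\Pi_{k-1}$, and $S_k$ is constant on the blocks of $\Pi_k$. On a block $X$ of $\Pi_{k-1}$, the increment $S_k-S_{k-1}$ is either $\xi_X$ or $0$. So, under the uniform distribution on $L$, Lemma~\ref{lem:martingale} bounds $\E(L;gS_M)$ above by the right side.

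On the other hand, $\E(L;gS_M)=\sum_{X\in\C}\frac{\#X}{N}\E(X;g\,\xi_X)$ and $\frac{\#X}{N}a(X)=a\,\nu(X)$. So Lemma~\ref{lem:regular} bounds $\E(L;gS_M)$ below by the left side.
\end{proof}

Combining Lemma~\ref{lem:certificate} with~\eqref{eq:many}, we find that
\begin{equation} \label{eq:profile}
a\leq\frac{2\gamma(m)}{\sqrt n}+O\Bigl(\frac{\log^2n}{n^{3/2}}\Bigr).
\end{equation}
This is trivial when $a<n^{-3/2}$, so it holds for every step function. We can now answer Problem~\ref{prob:main}.

\begin{thm} \label{thm:main}
The largest width of a distributive lattice with $N$ elements is
\[ \sqrt{\frac{2}{\pi n}}\;N\left(1+O\Bigl(\frac{\log^2n}{n}\Bigr)\right),\qquad\text{where } n=\log_2N. \]
\end{thm}
\begin{proof}
The upper bound follows from~\eqref{eq:profile} and $\gamma\leq1/\sqrt{2\pi}$.

For the lower bound, note that for every $k\geq1$ there is a distributive lattice $D_k$ with $k$ elements and rank at most $2\log_2k$. Indeed, let $D_1$ be a point, let $D_{2k}$ be the product of $D_k$ with a two-element chain, and let $D_{2k+1}$ be $D_{2k}$ with a new maximum.

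Put $j\coloneqq\lfloor\log_2(N/n)\rfloor$ and $k\coloneqq\lfloor N/2^j\rfloor$. Then $j=n-O(\log n)$, $k\leq2n$, and $N(1-1/n)\leq k2^j\leq N$. Take the product of $D_k$ with the Boolean lattice of rank $j$, and add a chain on top to reach $N$ elements. The result is distributive. By Stirling's formula, its number of elements of rank $\lfloor j/2\rfloor$ is
\[ \sum_{x\in D_k}\binom{j}{\lfloor j/2\rfloor-\operatorname{rank}(x)}=k2^j\sqrt{\frac{2}{\pi j}}\left(1+O\Bigl(\frac{\log^2n}{n}\Bigr)\right). \qedhere \]
\end{proof}

\begin{cor}
The least number of sets that $w$ pairwise incomparable sets can generate under unions and intersections is $(\sqrt{\pi/2}+o(1))\,w\sqrt{\log_2w}$ as $w\to\infty$.
\end{cor}
\begin{proof}
The generated sets form a distributive lattice of width at least $w$, for which $n\geq\log_2w$. So Theorem~\ref{thm:main} gives the lower bound. Conversely, fix $\varepsilon>0$. For large $w$, the theorem gives a lattice $J(P)$ with $\lceil(\sqrt{\pi/2}+\varepsilon)\,w\sqrt{\log_2w}\,\rceil$ elements which contains $w$ incomparable ideals.
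\end{proof}

\begin{remark}
If the elements of $P$ have positive weights, then the ideals of any given total weight form an antichain. So Theorem~\ref{thm:main} is also an asymptotically sharp Littlewood--Offord inequality for a uniformly random order ideal of an arbitrary poset.
\end{remark}

\subsection{Nearly extremal lattices}

So far we have discarded the terms $c(X)$ in Lemma~\ref{lem:certificate}. They say that in a wide lattice the cutting elements can usually be toggled. This forces most of them to be incomparable.

\begin{thm} \label{thm:stability}
Let $\frac{\log^2n}{n}\leq\varepsilon\leq\frac12$, and suppose $w(L)\geq(1-\varepsilon)\sqrt{2/(\pi n)}\,N$. Then $L$ has a Boolean interval of rank at least $(1-O(\varepsilon^{2/3}))\,n$.
\end{thm}
\begin{proof}
Let $\A$ be a largest antichain, and use the tree of Section~\ref{sec:sharp}. By Lemma~\ref{lem:certificate} and~\eqref{eq:many},
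\begin{equation} \label{eq:stiff}
\sum_{X\in\C}\nu(X)\,c(X)=O(\varepsilon n).
\end{equation}
Call $I\in\A$ \emph{good} if every node $X$ containing it has $a(X)\geq a/2$. The maximal nodes with $a(X)<a/2$ are disjoint, so together they contain at most $aN/2$ members of $\A$. Thus at least half of $\A$ is good.

Put $\eta\coloneqq\varepsilon^{2/3}$, and call a node \emph{large} if it has at least $2^{\eta n}$ elements. Say that $X\in\C$ is \emph{spoiled for $I$} if $I$ lies in a large node $Z\in\C$ with $Z\subsetneq X$ and $p_Z$ comparable to $p_X$.

Fix $X$, and consider the maximal such nodes $Z$, which are disjoint. We have $p_Z\neq p_X$, since $Z$ lies on one side of the cut of $X$. If $p_Z>p_X$, then $\T_{p_X}$ vanishes on $Z^+$. If $p_Z<p_X$, it vanishes on $Z^-$. So these nodes have at most $6\,c(X)\,\#X$ elements in total. By Proposition~\ref{prop:explicit}, at most a fraction $1.6/\sqrt{\eta n}$ of these elements lie in $\A$. If $X$ contains a good ideal, then
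\[ \#X\leq2\,\nu(X)\,\#\A/a=O\bigl(\sqrt n\,\nu(X)\,\#\A\bigr). \]
Hence $X$ is spoiled for $O(\nu(X)\,c(X)\,\#\A/\sqrt\eta)$ good ideals.

Now sum over $X$, and use~\eqref{eq:stiff} and Lemma~\ref{lem:depth}. Averaged over the good ideals $I$, the sum of $(n-R(I))_+$ and the number of nodes spoiled for $I$ is $O(\log^2n+\varepsilon n/\sqrt\eta)=O(\eta n)$. Choose a good $I$ for which this sum is at most its average.

Each regular cut shrinks a node by a factor of at most $0.831<2^{-1/4}$. So at most $4\eta n$ of the nodes of $\C$ containing $I$ fail to be large. This leaves $n-O(\eta n)$ nodes $X\in\C$ which contain $I$, are large, and are not spoiled for $I$. Their elements $p_X$ are distinct and form an antichain of $P$, which gives the required Boolean interval.
\end{proof}

\subsection{Unions of antichains}

Erd\H{o}s~\cite{erdos} proved that the $k$ middle ranks form a largest union of $k$ antichains in a Boolean lattice. For $k\sim z\sqrt n$ they make up a fraction $2\Phi(z)-1+o(1)$ of the lattice. No distributive lattice does asymptotically better.

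\begin{thm} \label{thm:families}
Fix $z>0$. A union of at most $z\sqrt n$ antichains of $L$ has at most $(2\Phi(z)-1+o(1))\,N$ elements.
\end{thm}
\begin{proof}
Let $\A_1$ be the set of minimal elements of the union, $\A_2$ the set of minimal elements of what remains, and so on. This gives at most $z\sqrt n$ nonempty antichains. Give $\A_i$ the step function which equals $1$ exactly on the ideals strictly containing a member of $\A_i$, and let $a_i,u_i,m_i$ be its parameters on $L$.

Each member of $\A_{i+1}$ strictly contains a member of $\A_i$, so $u_{i+1}+a_{i+1}\leq u_i$. Thus the segments $[u_i,u_i+a_i]\subseteq[0,1]$ have disjoint interiors. They have midpoints $m_i$ and lengths $O(n^{-1/2})$. The function $\omega(s)\coloneqq(1-\varphi(z)/\gamma(s))_+$ is nonnegative and extends continuously to $[0,1]$. Hence
\[ \sum_ia_i\,\omega(m_i)\leq\int_0^1\omega(s)\,ds+o(1)=2\Phi(z)-1-2z\varphi(z)+o(1), \]
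where we substituted $s=\Phi(x)$ to evaluate the integral. By~\eqref{eq:profile}, each $a_i(1-\omega(m_i))$ is at most $2\varphi(z)/\sqrt n+O(n^{-3/2}\log^2n)$. So $\sum_ia_i(1-\omega(m_i))\leq2z\varphi(z)+o(1)$. Adding the two bounds completes the proof.
\end{proof}

We close with the exact statement that these results suggest.

\begin{conj} \label{conj:exact}
A distributive lattice with at most $2^d$ elements has width at most $\binom{d}{\lfloor d/2\rfloor}$.
\end{conj}

We do not prove Conjecture~\ref{conj:exact}. Adding a chain on top reduces it to lattices with exactly $2^d$ elements, so Theorem~\ref{thm:main} gives it up to a factor $1+O(\log^2d/d)$. Theorem~\ref{thm:variance} is its exact analog for the variance of the rank.

\end{document}
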